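\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title{Counting the moduli of nonsoliton nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
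\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Nonsol}{Nonsol}

\begin{document}

\begin{abstract}
For all large $n$, we find the exact number of moduli of indecomposable $\N$-graded nilpotent Lie algebras of dimension $n$ that have no soliton inner product. It is an explicit quasi-polynomial, equal to $\frac{2}{27}n^3-\frac89n^2+O(n)$. Families of two-step nonsolitons with this many parameters exist for every $n\ge10$.
\end{abstract}

\maketitle

\section{Introduction}

An inner product on a real nilpotent Lie algebra $\n$ is \emph{soliton} if its Ricci endomorphism has the form $c\Id+\delta$, where $\delta$ is a derivation. Such an inner product is unique up to automorphism and scaling, and it exists exactly when $\n$ is the nilradical of an Einstein solvmanifold (\cite{Heber}, \cite{Lauret01}, \cite{Lauret09}). Following Payne (\cite{Payne}), we call $\n$ \emph{soliton} or \emph{nonsoliton} according to whether it has one.

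There are two easy sources of nonsolitons. Every soliton Lie algebra is $\N$-graded, and a direct sum is soliton only if its summands are (\cite{Nik11}). One therefore studies the set $\Nonsol(n)$ of isomorphism classes of indecomposable, $\N$-graded, nonsoliton nilpotent Lie algebras of dimension $n$. A \emph{$k$-parameter family} is a continuous map from $\R^k$ to the variety of Lie brackets whose values are pairwise nonisomorphic. The \emph{number of moduli} of a class of Lie algebras is the largest $k$ for which it contains such a family.

\begin{thm}[\cite{Payne}]
For every $n\ge8$, the set $\Nonsol(n)$ contains a one-parameter family.
\end{thm}

Payne's examples are three-step, and she asked in which dimensions two-step examples exist. Work of Will and of Lauret and Oscari, the latter based on Nikolayevsky's study of pencils (\cite{Nik12}), leaves open the dimensions $10$, $11$ and $13$.

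\begin{thm}[\cite{Will}, \cite{LO}]\label{known}
For $n=9$, $n=12$ and $n\ge14$, the set $\Nonsol(n)$ contains a one-parameter family of two-step Lie algebras.
\end{thm}

Families with more parameters were found by Jablonski (\cite{Jab}) and by Lauret and Oscari. Their lower bounds grow linearly with $n$. From above there is Neretin's estimate $\frac2{27}n^3+O(n^{8/3})$ for the number of moduli of all Lie algebras of dimension $n$ (\cite{Ner}).

We close this gap. Put
\begin{align*}
M(p,q)&=p\tbinom q2-p^2-q^2+1,\\
F(p,q)&=M(p,q)-(p-2)(q-2)+2,
\end{align*}
and let $M_n$ and $F_n$ be the values at $(p,q)=(\lceil n/3\rceil,\lfloor2n/3\rfloor)$. Explicitly,
\begin{gather*}
F_{3k}=2k^3-8k^2+6k-1,\qquad F_{3k+1}=2k^3-6k^2+k,\\
F_{3k+2}=2k^3-4k^2-2k.
\end{gather*}
For $n=10,11,12,13$ these numbers are $3,12,23,36$.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item For every $n\ge10$, the set $\Nonsol(n)$ contains an $F_n$-parameter family of two-step Lie algebras.
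\item For all sufficiently large $n$, the number of moduli of $\Nonsol(n)$ is exactly
\[F_n=\tfrac2{27}n^3-\tfrac89n^2+O(n).\]
Moreover, outside a subset with at most $F_n-2$ moduli, every member of $\Nonsol(n)$ is two-step and contains an element $v$ such that $\ad_v$ has rank one.
\end{enumerate}
\end{thm}

Part (2) needs some restriction on $n$, since $F_8$ and $F_9$ are negative. We do not compute the threshold, and we do not determine the number of moduli below it. Part (1) completes the answer to Payne's question.

\begin{cor}\label{cor}
The set $\Nonsol(n)$ contains a one-parameter family of two-step Lie algebras if and only if $n\ge9$.
\end{cor}

A two-step Lie algebra has \emph{type} $(p,q)$ if its commutator ideal has dimension $p$ and codimension $q$. Let $D_q=\binom q2$. Indecomposable nonsolitons were known to exist when $q\ge8$ and $2\le p\le\frac54q-8$ (\cite{Jab}), and when $q\ge21$ and $q-1\le p\le\frac12q^2-\frac52q+9$ (\cite{Osc}). Oscari asked about the larger values of $p$.

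\begin{thm}\label{types}
Let $q\ge9$. An indecomposable nonsoliton of type $(p,q)$ exists if and only if $2\le p\le D_q-2$. If $3\le p\le D_q-3$, there is a family of them with $F(\min(p,D_q-p),q)$ parameters.
\end{thm}

Our upper bounds also give exact counts when no grading or indecomposability is required.

\begin{thm}\label{all}
For all sufficiently large $n$, the nilpotent Lie algebras of dimension $n$ have exactly $M_n$ moduli, and so do the solitons among them. The nonsolitons have exactly $M_{n-1}+n-4$ moduli.
\end{thm}

The obstruction that we use is Heber's observation on transposes of derivations (\cite{Heber}). The link between two-step solitons and closed orbits is taken from Eberlein and Nikolayevsky (\cite{Eber}, \cite{Nik11}). Lemmas \ref{simsrank} and \ref{sims} are Sims's method for counting $p$-groups (\cite{Sims}), which was carried over to algebras in \cite{Ner} and \cite{Poonen}. For finite $p$-groups, the sharp form of Sims's estimate and the prevalence of class two are the subject of recent papers by Li and Qiao (\cite{LQ}) and by Su and Xia (\cite{SX}). The first assertion of Theorem \ref{all} is a characteristic zero counterpart of their results, which we do not use.

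Section \ref{prelim} collects background. In Section \ref{families} we construct the families. In Section \ref{twostep} we show that they are the largest two-step families, and in Section \ref{higher} we bound the families of higher step. The theorems are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Metric Lie algebras and soliton inner products}

We write $\n^{(1)}=\n$ and $\n^{(j+1)}=[\n,\n^{(j)}]$. Let $\mu$ be the bracket of a metric nilpotent Lie algebra $\n$. For $E\in\End(\n)$, put $E\cdot\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$. The Ricci endomorphism is the symmetric map determined by
\begin{equation}\label{ricci}
\trace(\Ric\circ E)=\tfrac14\langle E\cdot\mu,\mu\rangle
\end{equation}
(see \cite{Lauret09}). In particular, $\trace(\Ric\circ E)=0$ for every derivation $E$.

\begin{lemma}[\cite{Heber}]\label{transpose}
If a derivation $X$ commutes with $\Ric$, then its transpose $X^t$ is a derivation.
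\end{lemma}

\begin{proof}
We have $0=4\trace(\Ric\circ[X,X^t])=|X^t\cdot\mu|^2-|X\cdot\mu|^2$.
\end{proof}

\subsection{Two-step nilpotent Lie algebras and stable tensors}

Let $\K=\R$ or $\C$, let $V=\K^q$ and $W=\K^p$, and let $T(p,q)=\Hom(\wedge^2V,W)$. A surjective tensor $\mu\in T(p,q)$ defines a Lie algebra $\n_\mu=V\oplus W$ of type $(p,q)$. Isomorphism classes correspond to orbits of $GL(V)\times GL(W)$. The \emph{rank} of a vector $v\in V$ is the rank of $\mu(v,\cdot)$. The rank of a covector $\zeta\in W^*$ is the rank of the skew form $\zeta\circ\mu$.

A \emph{derivation of $\mu$} is a pair $(A,B)\in\End(V)\oplus\End(W)$ such that
\[B\mu(x,y)=\mu(Ax,y)+\mu(x,Ay).\]
The multiples of $(\Id,2\Id)$ are \emph{standard}. We call $\mu$ \emph{asymmetric} if it has no other derivations. An asymmetric tensor is surjective, and its orbit has the largest possible dimension $p^2+q^2-1$, that is, codimension $M(p,q)$.

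\begin{thm}[\cite{Ela}; see the table following Theorem 1.7 of \cite{Jab}]\label{elashvili}
Suppose that $q\ge7$ and $3\le p\le D_q-3$, or that $(p,q)$ is $(4,5)$, $(4,6)$ or $(5,6)$. Then the asymmetric tensors form a nonempty Zariski open subset of $T(p,q)$.
\end{thm}

A complex tensor is \emph{stable} if its $SL(V)\times SL(W)$-orbit is closed and its stabilizer in that group is finite. Stability is a Zariski open condition. By the Hilbert--Mumford criterion (\cite{MFK}), $\mu$ is nonstable if and only if there are bases and integers $a_1,\dots,a_q,b_1,\dots,b_p$, not all zero, such that the structure constants satisfy
\begin{equation}\label{HM}
\mu_{ij}^k\ne0\ \Longrightarrow\ a_i+a_j\le b_k,\qquad\text{and}\quad \textstyle\sum a_i=\sum b_k=0 .
\end{equation}

\begin{lemma}\label{stable}
A stable tensor $\mu$ is asymmetric. If it is also real, then $\n_\mu$ is soliton.
\end{lemma}

\begin{proof}
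Modulo standard derivations, a derivation has the form $(A,B+c\Id)$ with $A$ and $B$ traceless. Then $(A,B)\cdot\mu=-c\mu$. Since the orbit is closed, $c=0$. Since the stabilizer is finite, $(A,B)=0$.

The orbit map is proper, so the norm attains a minimum on the real orbit. At a minimum, \eqref{ricci} shows that $\Ric$ is scalar on $V$ and on $W$. It is then a combination of $\Id$ and a standard derivation.
\end{proof}

\subsection{Numbers of moduli}

All the sets that we consider are semialgebraic, and so is the relation of isomorphism. (An $\N$-grading exists if and only if some diagonalizable derivation has positive eigenvalues.) Such a set $X$ has a semialgebraic set $\Sigma$ of representatives, and the natural map $X\to\Sigma$ is semialgebraic (\cite[Chapter 6]{vdD}). We define $\md X=\dim\Sigma$.

This is the number of moduli defined in the introduction. Indeed, a cell of $\Sigma$ is a family. Conversely, $X\to\Sigma$ is continuous on each of finitely many locally closed pieces. A $k$-parameter family therefore gives a continuous injection of an open subset of $\R^k$ into $\Sigma$, so $k\le\dim\Sigma$.

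For complex sets, $\dim$ and $\md$ denote half of the real values. For tensors, the equivalence classes are the orbits of $GL(V)\times GL(W)$. We use three elementary facts.

\begin{itemize}
\item[(M1)] The number of moduli of a finite union is the maximum over its members. If $Y$ meets every class that meets $X$, then $\md X\le\md Y\le\dim Y$.
\item[(M2)] Suppose that the classes are the orbits of an algebraic group, and let $X_j$ be the union of the orbits of dimension $j$. Then $\md X=\max_j(\dim X_j-j)$. Hence the real points of an invariant complex constructible set have no more moduli than the set itself.
\item[(M3)] Let $\pi:Y\to Y'$ be equivariant for a group that preserves each class in $Y$ and whose orbits in $Y'$ are the classes. If the fibers have dimension at most $e$, then $\md Y\le\md Y'+e$. This is because the preimage of a set of representatives meets every class.
\end{itemize}

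Finally, direct computation gives
\begin{align*}
M(p+1,q-1)-M(p,q)&=\tfrac12(q+1)(q-2p)-1,\\
F(p+1,q-1)-F(p,q)&=\tfrac12q(q-2p-1),\\
F(p,q)&=M(p,q-1)+p-1.
\end{align*}
So $M_n$ and $F_n$ are the maxima of $M$ and $F$ subject to $p+q=n$. Throughout the paper we put
\[h=\tfrac29n^2.\]
Both $M_{n-1}$ and $F_n$ equal $M_n-h+O(n)$.

\section{Continuous families of nonsoliton two-step nilpotent Lie algebras}\label{families}

\subsection{Tensors with a pendant vector}

For a two-step Lie algebra $\n$, let $\fd(\n)$ be the algebra of endomorphisms of $\n/\n^{(2)}$ that are induced by derivations.

\begin{lemma}\label{criterion}
Let $\n$ be real and two-step. Suppose that $\fd(\n)=\R\Id\oplus\R X$, where $X\ne0$ is nilpotent. Then $\n$ is indecomposable and nonsoliton.
\end{lemma}

\begin{proof}
Each element of $\fd(\n)$ has a single eigenvalue. A decomposition of $\n$ would put a nontrivial projection in $\fd(\n)$, so there is none.

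Suppose that $\Ric=c\Id+\delta$. Let $W=\n^{(2)}$ and $V=W^\perp$. The derivation $\delta$ is symmetric, so it preserves $V$ and is scalar there. It is then scalar on $W$ as well. Thus $X$ extends to a derivation that preserves $V$ and $W$ and commutes with $\Ric$. By Lemma \ref{transpose}, $X+X^t\in\fd(\n)$. This map is symmetric, traceless and nonzero, so it has more than one eigenvalue, a contradiction.
\end{proof}

\begin{defn}
A vector $v$ is \emph{pendant} for $\mu\in T(p,q)$ if it has rank one. We then write $\mu(v,x)=\alpha(x)z$ and $H=\ker\alpha$, and note that $v\in H$. The \emph{core} is the induced tensor
\[\mu_0:\wedge^2(H/\K v)\to W,\]
which lies in $T(p,q-2)$. We call $v$ \emph{isolated} if
\begin{equation}\label{isolated}
\mu(w,H)\subseteq\K z\quad\text{only for } w\in\K v.
\end{equation}
Let $\cP(p,q)$ be the set of tensors that have an isolated pendant vector and a two-dimensional space of derivations.
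\end{defn}

Let $X(x)=\alpha(x)v$. Then $X$ is nilpotent, and $(X,0)$ is a derivation of $\mu$. For $\mu\in\cP(p,q)$, the derivations are therefore spanned by $(\Id,2\Id)$ and $(X,0)$. In particular $\mu$ is surjective, and over $\R$ the algebra $\n_\mu$ satisfies the hypothesis of Lemma \ref{criterion}.

Choose $u$ with $\alpha(u)=1$, and let $\kappa$ be the class of $\mu(u,\cdot)$ in
\[Q=\Hom(H/\K v,\,W/\K z)\,\big/\,\{\mu_0(x,\cdot):x\in H/\K v\}.\]
Condition \eqref{isolated} says that $\kappa\ne0$ and that $\mu_0$ has no nonzero vector of rank zero modulo $\K z$.

\begin{lemma}\label{der}
Let $v$ be an isolated pendant vector. Suppose that every derivation of the core that preserves $\K z$ and $\K\kappa$ is standard. Then $\mu\in\cP(p,q)$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a derivation of $\mu$. For $x\in H$ we have $\mu(Av,x)=-\alpha(Ax)z$. By \eqref{isolated}, $Av\in\K v$, and so $A$ preserves $H$. The derivation identity for $(v,u)$ shows that $B$ preserves $\K z$. The identity for $(u,x)$ shows that $\kappa$ is an eigenvector for the induced action on $Q$.

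The induced derivation of the core is therefore standard. After subtracting a standard derivation, we have $B=0$ and $A(H)\subseteq\K v$. For $x\in H$ we get
\[\mu(Au,x)=-\mu(u,Ax)\in\K z.\]
Hence $Au=cv$ for some $c$. It follows that $\mu(u,Ax)=0$, and so $Ax=0$. Thus $A=cX$.
\end{proof}

\subsection{The number of moduli}

\begin{prop}\label{count}
If $\cP(p,q)$ is nonempty, then $\md\cP(p,q)=F(p,q)$. It is nonempty if $q\ge9$ and $3\le p\le D_{q-2}-3$, and also if $(p,q)$ is $(4,6)$, $(4,7)$, $(4,8)$ or $(5,8)$.
\end{prop}

\begin{proof}
The pairs $(\mu,\K v)$ with $v$ pendant form a smooth irreducible variety of dimension
\[(q-1)+(p+q-2)+p\tbinom{q-1}2 .\]
The three terms count the line $\K v$, the map $\mu(v,\cdot)$, and the restriction of $\mu$ to a complement of $v$. The conditions defining $\cP(p,q)$ are Zariski open in this variety.

A given tensor has finitely many lines of isolated pendant vectors. Otherwise there would be a smooth curve $v(t)$ of them with $v'(0)\notin\K v(0)$. Since the rank stays equal to one, $\mu(v'(0),H)\subseteq\K z$, contrary to \eqref{isolated}. So $\cP(p,q)$ has the displayed dimension. Its orbits have dimension $p^2+q^2-2$, and the difference is $F(p,q)$.

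For existence, note that $\mu_0$, $z\ne0$ and $\kappa$ can be prescribed freely. In the listed cases other than $(4,6)$, a generic core is asymmetric by Theorem \ref{elashvili}. Since $p\ge3$, a generic core also has no nonzero vector of rank zero modulo $\K z$, and $Q\ne0$. So Lemma \ref{der} applies.

For $(p,q)=(4,6)$, let $P=\K^2$, $H/\K v=P\oplus P^*$, $W=P\otimes P^*=\End(P)$ and $z=\Id_P$. Let $\mu_0(x,\xi)=x\otimes\xi$ for $x\in P$ and $\xi\in P^*$, and let $\mu_0$ vanish on $\wedge^2P$ and $\wedge^2P^*$. No nonzero vector has rank zero modulo $\K z$.

The vectors of rank at most two for $\mu_0$ form $P\cup P^*$, so derivations preserve $P$ and $P^*$. Those that preserve $\K z$ act on $P\oplus P^*$ as $(S+c_1)\oplus(-S^*+c_2)$, with $S\in\mathfrak{sl}(P)$. As an $\mathfrak{sl}_2$-module, $\Hom(P,W/\K z)$ is the sum of the binary cubics and the binary linear forms, and so is $\Hom(P^*,W/\K z)$. The maps $\mu_0(x,\cdot)$ fill out the two linear summands. Hence $Q$ is the space of pairs of binary cubics, with the action
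\[(f,g)\mapsto(Sf+c_2f,\ Sg+c_1g).\]
Take $\kappa=(f,f)$, where $f$ has three distinct roots. If $\K\kappa$ is preserved, then $S=0$ and $c_1=c_2$. So Lemma \ref{der} applies again.
\end{proof}

\subsection{Duality}\label{duality}

A Lie algebra of type $(p,q)$ can be written as $V\oplus(\wedge^2V)/K$. Its algebra $\fd$ is the stabilizer of $K$ in $\mathfrak{gl}(V)$. Replacing $K$ by its annihilator in $\wedge^2V^*$ gives the \emph{dual} Lie algebra, of type $(D_q-p,q)$. Duality is a bijection on isomorphism classes that preserves numbers of moduli, and it replaces $\fd$ by its transpose. It therefore preserves the hypothesis of Lemma \ref{criterion}. The duals of pencils need a separate argument.

\begin{prop}\label{pencil}
For $q\ge8$ there is an indecomposable nonsoliton of type $(D_q-2,q)$.
\end{prop}

\begin{proof}
Let $V_0=P\oplus P^*\subseteq V$, where $k=\dim P=\lfloor q/2\rfloor$. Choose $J\in\End(P)$ with $k-1\ge3$ distinct real eigenvalues and nilpotent part $N_0\ne0$. Let $K\subseteq P\otimes P^*\subseteq\wedge^2V$ be spanned by $\Id_P$ and $J$, and let $\n=V\oplus(\wedge^2V)/K$. A decomposition of $\n$ would force $\dim K\ge q-1$, so $\n$ is indecomposable.

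Every $A\in\fd(\n)$ preserves $V_0$. It also preserves the $k-1$ lines in $K$ that consist of bivectors degenerate on $V_0$. So it acts on $K$ as a scalar, and $A|_{V_0}=\lambda\Id+S$, where $S$ annihilates $K$. Such an $S$ is traceless and commutes with $J\oplus J^*$. Hence $A|_{V_0}$ commutes with $N=N_0\oplus N_0^*$.

Suppose that $\Ric=c\Id+\delta$. Identify $V$ with the orthogonal complement of $\n^{(2)}$, and take $A=\delta|_V$. Extend $S$ by zero on the orthogonal complement of $V_0$ in $V$, and then to a derivation $\tilde S$. The trace of the product of the maps induced on $\wedge^2V$ by $A$ and $S$ is $(q-2)\trace(AS)+\trace A\trace S$. Therefore
\[0=\trace(\Ric\circ\tilde S)=(q-1)\trace(S^2).\]
Since $S$ is symmetric, $S=0$.

Now let $X=N_0\oplus(-N_0^*)$, extended in the same way. It annihilates $K$ and commutes with $\Ric$, so $X^t\in\fd(\n)$. On $V_0$ we have $X=NE$, where $E=\Id_P\oplus(-\Id_{P^*})$. The nilpotent map $N$ commutes with $E$ and $X^t$. So $XX^t$ is nilpotent, which contradicts $X\ne0$.
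\end{proof}

\section{Upper bounds for two-step nilpotent Lie algebras}\label{twostep}

In this section $\K=\C$, and $(p,q)$ runs through a \emph{balanced} sequence. By this we mean that $n=p+q\to\infty$ and $q/n\to2/3$. Assertions are made for all but finitely many terms. Bounded changes in $p$ and $q$ preserve balance. Lowering $p$ or $q$ by one lowers $M(p,q)$ by $h+o(h)$. Also $pq=h+o(h)$ and $p^2+q^2=\frac52h+o(h)$.

\subsection{The structure of nonstable tensors}

Call a nonzero vector or covector \emph{thin} if its rank is at most $n^{7/8}$. To \emph{delete} an element of a basis of $V$ or $W^*$ is to discard the structure constants that carry its index. Let $\ell=\lceil n^{3/4}\rceil$. We define the following subsets of $T(p,q)$.

\begin{itemize}
\item $\cU$ is the set of nonstable tensors.
\item $\cB$ is the set of tensors such that, in some bases, $\mu_{ij}^k=0$ for all $i,j,k\le\ell$.
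\item $\Theta_t$, for $t=1,2$, is the set of tensors with $t$ thin elements that are linearly independent in $V\oplus W^*$.
\item $\cR$ is the set of tensors that, in some bases, become nonstable on deleting one thin basis element and at most two further basis vectors of $V$.
\end{itemize}
Put $\cE=\cB\cup\Theta_2\cup\cR$.

\begin{lemma}\label{weights}
We have $\cU\subseteq\cB\cup\Theta_1$. If $\mu\in\cU\setminus\cE$ is surjective, then either $\mu$ has a nonzero vector of rank at most one, or $q\ge2p$ and $\mu$ has a covector of rank two.
\end{lemma}

\begin{proof}
Take weights as in \eqref{HM}, ordered so that $a_1\ge\dots\ge a_q$ and $b_1\le\dots\le b_p$. Put $a_i'=a_i-a_\ell$, $b_k'=b_k-b_\ell$ and $\gamma=b_\ell-2a_\ell$. Then
\begin{equation}\label{support}
\mu_{ij}^k\ne0\ \Longrightarrow\ a_i'+a_j'\le\gamma+b_k'.
\end{equation}
If $\gamma<0$, then $\mu\in\cB$. So assume that $\gamma\ge0$. Since the original weights sum to zero,
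\begin{equation}\label{sigma}
\sigma:=\gamma+\frac1p\sum_{k>\ell}b_k'+\frac2q\sum_{i>\ell}|a_i'|
=\frac1p\sum_{k<\ell}|b_k'|+\frac2q\sum_{i<\ell}a_i' .
\end{equation}
All terms are nonnegative, and $\sigma>0$ because the weights are not all zero.

Let $\lambda=n^{1/8}$, $I=\{i:a_i'<-\lambda\sigma\}$ and $J=\{k:b_k'>\lambda\sigma\}$. By \eqref{sigma}, $|I|\le q/(2\lambda)$, $|J|\le p/\lambda$ and $\gamma\le\lambda\sigma$. Call an index $i$ an \emph{outlier} if $a_i'>3\lambda\sigma$, and an index $k$ an outlier if $b_k'<-3\lambda\sigma$.

If $i$ is an outlier, then \eqref{support} gives $\mu_{ij}^k=0$ for $j\notin I$ and $k\notin J$. So the $i$th basis vector has rank at most $|I|+|J|\le n/\lambda$. If $k$ is an outlier, then $\mu_{ij}^k=0$ for $i,j\notin I$. So the $k$th basis covector has rank at most $2|I|\le n/\lambda$. Thus outliers give thin elements.

The other indices contribute $O(\ell\lambda\sigma/n)=o(\sigma)$ to the right side of \eqref{sigma}. Hence there is an outlier, and $\mu\in\Theta_1$.

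Now let $\mu\notin\cE$ be surjective. There is exactly one outlier, and it contributes $(1-o(1))\sigma$. So the outlier is $i=1$ and $a_1'=(\frac13+o(1))n\sigma$, or it is $k=1$ and $-b_1'=(\frac13+o(1))n\sigma$. On the other hand, \eqref{sigma} gives
\[\tau:=2\gamma+\sum_{k>\ell}b_k'+\sum_{i>\ell}|a_i'|\le\max(p,q/2)\,\sigma=(\tfrac13+o(1))n\sigma .\]

Suppose that the outlier is $i=1$. If the first basis vector had rank at least two, a nonzero minor would give $\mu_{1j}^k\mu_{1j'}^{k'}\ne0$ with $j\ne j'$ and $k\ne k'$. Adding the two inequalities \eqref{support} would give $2a_1'\le\tau$, which is false. So the rank is at most one.

Suppose that the outlier is $k=1$. If the first basis covector had rank at least four, a nonzero Pfaffian would give $\mu_{ij}^1\mu_{i'j'}^1\ne0$ with $i,j,i',j'$ distinct. Then $-2b_1'\le\tau$, which is also false. By surjectivity, the rank is two.

It remains to show that $q\ge2p$ in this last case. Choose $i,j$ with $\mu_{ij}^1\ne0$, so that $a_i+a_j\le b_1<0$. Delete the first covector and the vectors with indices $i$ and $j$. If $q<2p$, the means $\bar a$ and $\bar b$ of the remaining weights satisfy
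\[2\bar a=\frac{-2(a_i+a_j)}{q-2}\ge\frac{-2b_1}{q-2}>\frac{-b_1}{p-1}=\bar b .\]
After subtracting the means, the inequalities in \eqref{HM} hold strictly for the remaining tensor. That tensor is then nonstable, contrary to $\mu\notin\cR$.
\end{proof}

\subsection{The number of moduli of nonstable tensors}

\begin{lemma}\label{coarse}
Along every balanced sequence, $\md T(p,q)=M(p,q)$, and
\begin{align*}
\md(\cU\cup\Theta_1)&\le M(p,q)-h+o(h),\\
\md\cE&\le M(p,q)-2h+o(h).
\end{align*}
In particular, stable tensors exist, and they have $M(p,q)$ moduli.
\end{lemma}

\begin{proof}
By (M1), $\md\cB\le p\binom q2-\ell\binom\ell2$. Since $\ell^3/h\to\infty$, this is less than $M(p,q)-2h$.

Next, take the thin elements of a tensor in $\Theta_t$ to be basis elements, and delete them. This maps onto a space $T(p',q')$ with $p'+q'=n-t$, equivariantly for $GL_{q'}\times GL_{p'}$. The fibers have dimension $o(h)$, because matrices of size at most $n$ and rank at most $n^{7/8}$ depend on $O(n^{15/8})$ parameters. By (M3),
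\begin{equation}\label{theta}
\md\Theta_t\le\max\md T(p',q')+o(h),
\end{equation}
where the maximum is over $p'\le p$ and $q'\le q$ with $p'+q'=n-t$.

Suppose that $c\ge0$ and that $\md T(p,q)\le M(p,q)+ch+o(h)$ along every balanced sequence. This is true for $c=3$, since $\md T(p,q)\le p\binom q2$. By \eqref{theta} and Lemma \ref{weights},
\[\md(\cU\cup\Theta_1)\le M(p,q)+(c-1)h+o(h).\]
The stable tensors have at most $M(p,q)$ moduli, by Lemma \ref{stable} and (M2). So $c$ may be replaced by $\max(c-1,0)$, and after three steps we may take $c=0$.

This proves the first inequality. Since $\md T(p,q)\ge M(p,q)$ by (M2), it also proves the equality and the last assertion. The bound for $\Theta_2$ now follows from \eqref{theta}.

For $\cR$, delete the thin element and $j\le2$ further vectors. The image is nonstable, so it has at most $M(p,q)-(j+1)h-h+o(h)$ moduli by the first inequality. The fibers have dimension at most $jpq+o(h)=jh+o(h)$. Now apply (M3).
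\end{proof}

\begin{prop}\label{fine}
Outside a set with at most $F(p,q)-2$ moduli, every surjective nonstable tensor lies in $\cP(p,q)$ and has a unique line of pendant vectors.
\end{prop}

\begin{proof}
Since $F(p,q)=M(p,q)-h+o(h)$, we may discard $\cE$. Let $\mu\in\cU\setminus\cE$ be surjective. Its thin element is unique up to a scalar. Lemma \ref{weights} leaves three cases.

First, suppose that $\mu$ has a nonzero vector of rank zero. Such tensors have at most $\md T(p,q-1)=F(p,q)-(p-1)$ moduli.

Second, suppose that $\mu$ has a pendant vector $v$. A vector $w$ with $\mu(w,H)\subseteq\C z$ has rank at most two, so it lies in $\C v$. Hence $v$ is isolated. The core is obtained by deleting $v$ and one more vector. It is stable because $\mu\notin\cR$, and hence asymmetric. By Lemma \ref{der}, $\mu\in\cP(p,q)$.

Third, suppose that $q\ge2p$ and that $\mu$ has a covector $\zeta$ of rank two. We claim that $\mu$ is asymmetric. A derivation $(A,B)$ preserves the unique line $\C\zeta$ of thin covectors. So it preserves $W'=\ker\zeta$ and the radical $V'$ of $\zeta\circ\mu$. The restriction $\wedge^2V'\to W'$ of $\mu$ is stable, because $\mu\notin\cR$. After subtracting a standard derivation, we may therefore assume that $A|_{V'}=0$ and $B|_{W'}=0$.

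Since $\mu(V,V')\subseteq W'$, we get $\mu(Au,V')=0$ for all $u\in V$. So $Au$ has rank at most two. There is no thin vector, so $A=0$. Then $B=0$ by surjectivity, which proves the claim.

The tensors with a covector of rank two form a set of codimension at least $\binom{q-2}2-(p-1)$. By (M2), those in the third case have at most $M(p,q)-\binom{q-2}2+p-1$ moduli. The amount by which $F(p,q)$ exceeds this number is
\[\tfrac12(q-2)(q-2p+1)-p+3,\]
which is at least $2$ when $q\ge2p$.
\end{proof}

\section{Upper bounds for nilpotent Lie algebras of higher step}\label{higher}

In this section $\n$ is a nonabelian complex nilpotent Lie algebra of dimension $n$. Put
\[q=\dim\n/\n^{(2)},\qquad m=n-q,\qquad r=\dim\n^{(2)}/\n^{(3)}.\]
We will twice use the following consequence of the Jacobi identity. Given two Lie brackets on one vector space, the elements at which their adjoint maps agree form a subalgebra. We call it the \emph{agreement subalgebra} $\fa$.

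\subsection{The estimate of Sims and Neretin}

The bracket induces a surjective tensor $\beta\in T(r,q)$. Let $\varphi(k)$ be the maximum of $\dim\beta(\wedge^2U)$ over subspaces $U$ of dimension $k$. The \emph{Sims rank} $s$ of $\n$ is the least $k$ with $\varphi(k)=r$.

\begin{lemma}\label{simsrank}
We have $\varphi(k)<\varphi(k+1)$ for $1\le k<s$. Consequently $s\le r+1$, and $\varphi(k)\le r-s+k$ for $k\ge1$. Any subalgebra $\mathfrak h$ of $\n$ with $\mathfrak h^{(2)}+\n^{(3)}=\n^{(2)}$ contains $\n^{(2)}$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(k)=\varphi(k+1)$. Let $U=\langle x_1,\dots,x_k\rangle$ attain $\varphi(k)$, and put $S=\beta(\wedge^2U)$. Then $\beta(U,\cdot)$ takes values in $S$. For any $x$ and small $t$, the subspace $U_t=\langle x_1+tx,x_2,\dots,x_k\rangle$ also attains $\varphi(k)$, and $\beta(\wedge^2U_t)=S$. So $\beta(x_1+tx,\cdot)$ takes values in $S$, and hence so does $\beta(x,\cdot)$. Therefore $\varphi(k)=r$.

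For the last assertion, the Jacobi identity gives $[\mathfrak h^{(j)},\n]\subseteq[\mathfrak h,\n^{(j)}]$. By induction, $\n^{(j)}=\mathfrak h^{(j)}+\n^{(j+1)}$ for all $j\ge2$. Since $\n$ is nilpotent, $\n^{(2)}=\mathfrak h^{(2)}$.
\end{proof}

\begin{lemma}\label{sims}
The Lie algebras with given $n$, $q$ and $s$ have at most
\[\tfrac12(m-s)(q^2+sm)+O(n^{8/3})\]
moduli. If they have at least $(\frac2{27}-o(1))n^3$ moduli along a sequence with $n\to\infty$, then $q/n\to2/3$ and $s/n\to0$.
\end{lemma}

\begin{proof}
Fix $r$ as well, and choose generic generators $x_1,\dots,x_q$. By Lemma \ref{simsrank}, there are elements $y_k=[x_{i(k)},x_{k+1}]$, for $1\le k<s$ and with $i(k)\le k$, that are independent modulo $\n^{(3)}$. Extend them to a basis $y_1,\dots,y_m$ of $\n^{(2)}$ such that $y_{r+1},\dots,y_m$ span $\n^{(3)}$ and every $\ad_x$ is strictly triangular. There are finitely many choices for the function $i(k)$, and we fix one.

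The bracket is determined by the products $[x_i,x_j]$, together with the products $[x_j,y_k]$ for $j\le s$ and $k\ge j-1$. To see this, suppose that two brackets share these data. If $j\le s$ and $x_1,\dots,x_{j-1}\in\fa$, then $y_k\in\fa$ for $k\le j-2$, and so $x_j\in\fa$. Thus $x_1,\dots,x_s\in\fa$. By Lemma \ref{simsrank}, $\n^{(2)}\subseteq\fa$, and so $\fa=\n$.

We now count parameters. Split the generators into $g=\lceil n^{1/3}\rceil$ blocks of nearly equal size. On the span of any two blocks, $\beta$ takes values in a subspace of dimension at most $r-s+2q/g+2$. Choosing these subspaces takes at most $g^2n^2$ parameters. So $\beta$ depends on at most $\frac12q^2(r-s)+O(n^{8/3})$ parameters. The $\n^{(3)}$-components of the $[x_i,x_j]$ add at most $\frac12q^2(m-r)$. The products $[x_j,y_k]$ add at most
\begin{align*}
\sum_{j\le s}\Big((r-j+2)(m-r)+\tbinom{m-r}2\Big)&=\tfrac12s(m-r)(m+r-s)+O(n^2)\\
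&\le\tfrac12sm(m-s)+O(n^2),
\end{align*}
where we used $r\ge s-1$. The sum of these counts is the stated bound.

For the second assertion, it suffices to show that
\[\Phi(x,u)=\tfrac12(1-x-u)\big(x^2+u(1-x)\big)\]
attains its maximum $\frac2{27}$ on the region $0\le u\le\min(x,1-x)$ only at $(\frac23,0)$. If $x\le\frac12$, then $x^2+u(1-x)\le\frac12(x+u)$, so $\Phi\le\frac1{16}$. If $x\ge\frac12$, the claim follows from
\[2\Phi=x^2(1-x)-u(2x-1)-u^2(1-x).\qedhere\]
\end{proof}

\subsection{Reduction to two-step tensors}

Let $Z$ be the intersection of $\n^{(2)}$ with the center, and put $p=\dim Z$ and $\rho=m-p$. The step is at least three exactly when $\rho\ge1$.

Fix $n$, $q$, $s$ and $\rho\ge1$. Let $Y$ be the set of nilpotent brackets with these invariants on a fixed space $V\oplus R\oplus Z$, for which $\n^{(2)}=R\oplus Z$ and $Z$ is the central part of $\n^{(2)}$. The $Z$-component of the bracket on $\wedge^2V$ defines a map
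\[\pi:Y\to T(p,q),\]
which is equivariant for $GL(V)\times GL(Z)$.

\begin{lemma}\label{fiber}
Let $t=\min(s,\rho+1)$ and $d=\min(q,\rho+t)$. The fibers of $\pi$ have dimension at most
\[\rho\Big(\tbinom q2-\tbinom{q-d}2\Big)+t\rho m+dq .\]
\end{lemma}

\begin{proof}
Take a bracket in $Y$. By Lemma \ref{simsrank} applied to $\n/Z$, there is a subspace $U'\subseteq V$ of dimension $t$ that, together with $Z$, generates a subalgebra containing $\n^{(2)}$.

The centralizer of $V$ in $\n^{(2)}$ is $Z$, which has codimension $\rho$. Add vectors of $V$ to $U'$ one at a time, each time shrinking the centralizer in $\n^{(2)}$. After at most $\rho$ steps the centralizer is $Z$. Enlarging further if necessary, we obtain $U\supseteq U'$ of dimension $d$ with centralizer $Z$. The pair $(U',U)$ depends on at most $dq$ parameters.

Fix $(U',U)$. We claim that a bracket in a given fiber is determined by its $R$-component on $U\wedge V$ and by its restriction to $U'\times R$. These data account for the other two terms of the bound.

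Suppose that two brackets share the data. Then $\fa$ contains $Z$ and $U'$. Hence it contains $\n^{(2)}$, and hence $U$. For $u\in U$ and $x,y\in V$, the right side of
\[[u,[x,y]]=[[u,x],y]+[x,[u,y]]\]
is then the same for both brackets. So the two values of $[x,y]$ differ by an element of $\n^{(2)}$ that commutes with $U$, that is, by an element of $Z$. Their $Z$-components agree, so they are equal.
\end{proof}

\begin{prop}\label{step3}
Consider the nilpotent Lie algebras of dimension $n$ and step at least three, over $\R$ or $\C$.
\begin{enumerate}
\item Those with a nonnilpotent derivation have at most $M_n-2h+o(h)$ moduli.
\item For large $n$, those whose derivations are all nilpotent have exactly $M_{n-1}+n-4$ moduli.
\end{enumerate}
\end{prop}

\begin{proof}
By (M2), it is enough to prove the upper bounds over $\C$. Call a sequence of sets \emph{negligible} if they have at most $M_n-2h+o(h)$ moduli. Such sets affect neither assertion.

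By (M1), we may consider one set $Y$ for each $n$, and we may pass to subsequences. By Lemma \ref{sims}, we may assume that $q/n\to2/3$ and $s/n\to0$.

Suppose first that $\rho\ge20$. We have $q-d\ge q-m-s=(\frac13+o(1))n$, so $\binom{q-d}2\ge(\frac14-o(1))h$. Also $t\rho m+dq=\rho\cdot o(h)$. By Lemma \ref{fiber},
\[\dim Y\le m\tbinom q2-\rho(\tfrac14-o(1))h\le M(m,q)+\tfrac52h-5h+o(h).\]
So $Y$ is negligible.

Suppose next that $\rho<20$. Then $(p,q)$ is balanced, and the fibers of $\pi$ have dimension $O(n)$. By (M3) and Lemma \ref{coarse},
\[\md Y\le M(p,q)+O(n)\le M_{n-\rho}+O(n).\]
So $Y$ is negligible unless $\rho=1$.

Now let $\rho=1$, so that $p+q=n-1$. We no longer fix $s$. Write $R=\C w$. For $x,y\in V$ we have
\[[x,y]=\omega(x,y)w+\nu(x,y),\qquad[x,w]=\theta(x),\]
where $\nu\in T(p,q)$, $\omega\ne0$ and $0\ne\theta\in\Hom(V,Z)$. The Jacobi identity is $\omega\wedge\theta=0$. It holds exactly when $\omega$ has rank two and $\theta$ vanishes on its radical $V'$. These triples $(\omega,\theta,\nu)$ form an irreducible variety of dimension
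\begin{equation}\label{dimY}
(2q-3)+2p+p\tbinom q2,
\end{equation}
in which $Y$ is open.

The triples with $\nu\in\Theta_1$ are negligible, by (M3) and Lemma \ref{coarse}. So are those for which $\nu|_{\wedge^2V'}$ is nonstable. Indeed, after fixing $V'$, they map to the nonstable tensors of $T(p,q-2)$ with fibers of dimension $2h+o(h)$. They therefore have at most $M(p,q)-h+o(h)$ moduli. The remaining triples form a nonempty Zariski open subset of $Y$, and its real points have the dimension \eqref{dimY}.

Let $\delta$ be a derivation of one of these remaining algebras. It preserves $Z$, $\n^{(2)}$, and the preimage $V'\oplus\n^{(2)}$ of the center of $\n/Z$. For $x\in V$, write $\delta x=Ax+\eta(x)w+\psi(x)$, with $Ax\in V$ and $\psi(x)\in Z$. The pair $(A|_{V'},\delta|_Z)$ is a derivation of the stable tensor $\nu|_{\wedge^2V'}$. So it equals $(c\Id,2c\Id)$ for some $c$.

For $u\in V$ and $x\in V'$, the derivation identity becomes
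\[\nu(Au-cu,x)=-\eta(x)\theta(u).\]
So $Au-cu$ has rank at most three for $\nu$. Since $\nu$ has no thin vector, $A=c\Id$, and then $\eta|_{V'}=0$. Now $\delta$ acts on $\n^{(3)}\subseteq Z$ both as $3c$ and as $2c$. Hence $c=0$, and $\delta$ is nilpotent. This proves (1).

The remaining conditions on $\delta$ are $\delta w\in Z$ and
\[\omega(x,y)\,\delta w=\eta(y)\theta(x)-\eta(x)\theta(y).\]
For each $\eta\in(V/V')^*$ they have exactly one solution $\delta w$, and $\psi$ is arbitrary. So the derivation algebra has dimension $pq+2$.

The isomorphism classes in $Y$ are the orbits of the stabilizer of the flag $Z\subset R\oplus Z$. This group has dimension $q^2+p^2+1+p+q+pq$. By (M2) and \eqref{dimY}, the algebras that remain have
\[(2q-3)+2p+p\tbinom q2-(q^2+p^2+p+q-1)=M(p,q)+n-4\]
moduli, over both $\R$ and $\C$. Maximizing subject to $p+q=n-1$ proves (2).
\end{proof}

\section{Proof of the main theorem}\label{proofs}

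\begin{proof}[Proof of Theorem \ref{main}]
Let $(p,q)=(\lceil n/3\rceil,\lfloor2n/3\rfloor)$. For $10\le n\le13$, this is one of the four pairs listed in Proposition \ref{count}. For $n\ge14$, we have $q\ge9$ and $3\le p\le D_{q-2}-3$. So $\cP(p,q)$ has $F_n$ moduli over $\R$. Its members are two-step, hence $\N$-graded, and they are indecomposable and nonsoliton by Lemma \ref{criterion}. This proves (1).

For (2), consider first the members of $\Nonsol(n)$ of step at least three. A grading gives a nonnilpotent derivation. By Proposition \ref{step3}, they have at most $M_n-2h+o(h)=F_n-h+o(h)$ moduli.

The Lie algebras of type $(p,q)$ have at most $p\binom q2$ moduli. So a sequence of types with at least $F_n-2$ moduli is balanced, and it suffices to consider balanced sequences. By Lemma \ref{stable}, a nonsoliton is given by a real surjective nonstable tensor. By Propositions \ref{count} and \ref{fine} and (M2), these have at most $F(p,q)\le F_n$ moduli. Outside a set with at most $F_n-2$ moduli, the complexified tensor has a unique line of pendant vectors. That line is real, since it is invariant under conjugation. Together with (1), this proves (2).
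\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $n\le8$ there are only finitely many real two-step Lie algebras of dimension $n$ (\cite{GT}, \cite{BDG}). For $n=9$ we use Will's curves from Theorem \ref{known}. For $n\ge10$ we use Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Every Lie algebra of type $(1,q)$, $(D_q-1,q)$ or $(D_q,q)$ is soliton (\cite{Nik12}). The case $p=2$ is covered by Jablonski's result quoted in the introduction. The case $p=D_q-2$ is Proposition \ref{pencil}.

Since $q\ge9$, we have $D_q/2\le D_{q-2}-3$. So Proposition \ref{count} and Lemma \ref{criterion} give the required families for $3\le p\le D_q/2$. Their duals, described in Section \ref{duality}, cover the remaining values of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
As above, only balanced types matter among two-step Lie algebras. By Lemma \ref{coarse}, the two-step algebras have at most $M_n$ moduli. By Lemmas \ref{coarse} and \ref{stable}, the real stable tensors give solitons with $M_n$ moduli. By Proposition \ref{step3}, the algebras of higher step have $M_{n-1}+n-4<M_n$ moduli. This proves the first assertion.

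The algebras in Proposition \ref{step3}(2) have no $\N$-grading, so they are nonsoliton. The proof of Theorem \ref{main}(2) did not use indecomposability. It shows that the two-step nonsolitons have at most $F_n$ moduli, and $F_n\le M_{n-1}+\lceil n/3\rceil-1<M_{n-1}+n-4$. This proves the second assertion.
\end{proof}

\end{document}
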